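\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathbf X}
\newcommand{\nil}[1]{\operatorname{nil_{BD}}(#1)}
\newcommand{\map}{\operatorname{map}_*}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Torus Theorem from one large prime]{The Torus Theorem for homotopy nilpotent\\ loop spaces from one large prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35; Secondary 55P65, 55P45, 55Q40}
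\keywords{homotopy nilpotent, finite loop space, Goodwillie calculus, regular prime}

\begin{document}

\begin{abstract}
Costoya, Scherer, and Viruel proved that a connected finite loop space which is homotopy nilpotent in the sense of Biedermann and Dwyer is a torus. Their argument rests on the Sullivan conjecture. We give a short proof which does not. At a prime larger than the nilpotency class, every map from a sphere to a homotopy nilpotent group kills the stably trivial homotopy classes of that sphere. Classical results of Serre, Toda, and Borel then imply the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Hubbuck, \cite{Hubbuck}, the only connected finite $H$-spaces with a homotopy commutative multiplication are the tori. Biedermann and Dwyer, \cite{BD}, introduced a coherent notion of nilpotency for loop spaces, whose class we denote by $\operatorname{nil_{BD}}$. Costoya, Scherer, and Viruel, \cite[Theorem~3.6]{CSV}, discovered that Hubbuck's conclusion holds as soon as this class is finite. The aim of this paper is to give a simpler proof of their result. As in \cite{CSV}, we call a loop space $(X,BX)$ finite when the total cohomology $H^*(X;\Z)$ is a finitely generated abelian group.

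\medskip
\noindent{\bf Theorem~\ref{thm:torus}.}
{\it A connected finite loop space $(X,BX)$ with $\nil X<\infty$ is homotopy equivalent to a torus.}
\medskip

The proof in \cite{CSV}, the only earlier one we know, starts from Biedermann's theorem that every homotopy nilpotent group is a value of a looped excisive functor, \cite[Theorem~4.6]{Biedermann}. This provides a tower of principal fibrations, which is modified until its fibers are simply connected infinite loop spaces. Neisendorfer's localization kills such a tower by a theorem of McGibbon, \cite{McGibbon}, whereas it leaves $p$-compact groups unchanged by Miller's solution of the Sullivan conjecture, \cite{Miller}. The primes are finally assembled by an arithmetic square. Levy's related work on maps out of infinite loop spaces, \cite{Levy}, also relies on Miller's theorem.

We use none of these steps. They are replaced by the following observation.

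\medskip
\noindent{\bf Theorem~\ref{thm:kill}.}
{\it Let $X$ be a homotopy nilpotent group of class $\leq n$ and let $p>n$ be a prime. If $\alpha\in\pi_q(S^k)$ is stably trivial, then $f\circ\alpha$ vanishes in $\pi_q(X)_{(p)}$ for every map $f\colon S^k\to X$.}
\medskip

The proof is a comparison of eigenvalues. A map of degree $d$ multiplies the suspension of $\alpha$ by $d$, but it acts by $d^j$ on the $j$-th Goodwillie layer of a sphere when $j<p$. Hence only the first of these layers, which is stable homotopy, can detect $\alpha$.

At a large prime a finite loop space is a product of odd spheres, and each of them except $S^1$ carries a non-zero stably trivial class. So only circles can occur, and an Euler characteristic count rules out torsion at the remaining primes.

Several ingredients come from earlier work. The results of Section~\ref{sec:background} are in substance due to Biedermann and Dwyer, \cite{BD}, \cite[Section~3]{Biedermann}, and the two lemmas in Section~\ref{sec:torus} are classical. We include their short proofs. Separating a filtration by the eigenvalues of power maps is a familiar device from the study of Adams operations. Large primes and Toda's computations were used by McGibbon, \cite{McGibbon84}, and by Kaji and Kishimoto, \cite{KK}, to study homotopy commutativity and Berstein--Ganea nilpotency. Our contribution is Theorem~\ref{thm:kill} and its application to the Torus Theorem.

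\section{Background and an extension property}
\label{sec:background}

In this section we extract from the definition of a homotopy nilpotent group the one property we need. Spaces are pointed simplicial sets and all maps are pointed. For an abelian group $M$ we write $M_{(p)}=M\otimes\Z_{(p)}$.

\subsection{The Goodwillie tower of the identity}
Let $P_j$ be the $j$-excisive approximation of the identity functor on finite spaces. We use the injectively fibrant simplicial model of \cite[Section~5]{BD}. We have $P_0\simeq *$ and $P_1\simeq\Omega^\infty\Sigma^\infty$. By \cite[Sections 1 and 5]{Goodwillie} there are natural fibration sequences
\begin{equation}\label{eq:layers}
D_j(Z)\longrightarrow P_j(Z)\longrightarrow P_{j-1}(Z),
\qquad
D_j(Z)\simeq\Omega^\infty\big((\partial_j\wedge Z^{\wedge j})_{h\Sigma_j}\big),
\end{equation}
where $\partial_j$ is a spectrum with an action of the symmetric group $\Sigma_j$. Non-equivariantly $\partial_j$ is a wedge of spheres of dimension $1-j$, \cite{Johnson}. Only its connectivity will matter.

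We fix $n\geq1$ and set
\[
T(K)=\Omega P_n(\Sigma K).
\]
We write $\eta\colon K\to T(K)$ for the adjoint of the coaugmentation $\Sigma K\to P_n(\Sigma K)$.

A finite space $K$ is the realization of the simplicial object $K_\bullet$ formed by its finite pointed sets of simplices. A pointed simplicial functor $F$ has an assembly map $|F(K_\bullet)|\to F(K)$, which is natural in $F$ and is the identity when $F$ is the identity functor. We say that $F$ \emph{commutes with realization} if this map is a weak equivalence for all finite $K$. The next lemma appears in \cite{BD}, where it is derived from work of Mauer-Oats. We follow the induction of \cite[Lemma~3.8]{Biedermann}.

\begin{lemma}\label{lem:realization}
The functor $T$ commutes with realization.
\end{lemma}

\begin{proof}
The spectrum $(\partial_j\wedge(\Sigma K)^{\wedge j})_{h\Sigma_j}$ is $0$-connected for every $K$. It commutes with realization as a functor of $K$, since $K^{\wedge j}$ is formed degreewise and the other operations preserve homotopy colimits. As $\Omega^\infty$ preserves realizations of connective spectra, \cite[Proposition~1.4.3.9]{Lurie}, the functor $D_j\Sigma$ has connected values and commutes with realization.

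Realization preserves degreewise fibration sequences whose base and total space are degreewise connected, \cite[Theorem~B.4]{BF}. Induction on $j$ using \eqref{eq:layers} therefore shows that $P_j\Sigma$ has connected values and commutes with realization. The same theorem, applied to the path fibration over $P_n\Sigma$, gives the result for $T$.
\end{proof}

\subsection{Homotopy nilpotent groups}
Put $G=\Omega P_n$. For a finite pointed set $A$, the functor $G^A=\map(A,G)$ is a product of copies of $G$, and each $a\in A$ defines a projection $\pr_a\colon G^A\to G$. The theory $\GG_n$ is the pointed simplicial category whose objects are the functors $G^A$ and whose morphism spaces are the spaces of natural transformations.

\begin{definition}[{\cite[Definition~5.4]{BD}}]\label{def:nil}
A space is a \emph{homotopy nilpotent group of class $\leq n$} if it is weakly equivalent to $\XX(G)$ for a pointed simplicial functor $\XX$ from $\GG_n$ to spaces such that the maps $\XX(\pr_a)$ induce weak equivalences
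\[
\XX(G^A)\longrightarrow\map(A,\XX(G)).
\]
\end{definition}

A loop space with $\nil X\leq n$ is in particular such a space. Biedermann and Dwyer identify the operations of their theory by a weak equivalence
\begin{equation}\label{eq:operations}
\GG_n(G^A,G)\xrightarrow{\ \sim\ }G(\Sigma A)=T(A),
\end{equation}
see \cite[Lemma~5.5 and Corollary~5.7]{BD}. It is given by restriction along $\map(\Sigma A,-)\to G^A$ followed by the Yoneda isomorphism. It is thus natural in $A$ and sends $\pr_a$ to $\eta(a)$.

The following property reflects the fact that $T(K)$ is the free homotopy nilpotent group on $K$, \cite[Proposition~3.2]{Biedermann}. We verify it directly.

\begin{proposition}\label{prop:extension}
Let $X$ be a homotopy nilpotent group of class $\leq n$ and let $K$ be a finite space. Every map $f\colon K\to X$ factors through $\eta\colon K\to T(K)$ in the homotopy category.
\end{proposition}

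\begin{proof}
After composing $\XX$ with $\operatorname{Sing}|-|$, we may assume that $X=\XX(G)$ is a Kan complex. Let $E(K)=\map(\map(K,X),X)$ and let $\ev\colon K\to E(K)$ be the evaluation map. For a finite pointed set $A$ we have natural maps
\[
T(A)\xleftarrow{\ \sim\ }\GG_n(G^A,G)\xrightarrow{\ \XX\ }\map(\XX(G^A),X)\xleftarrow{\ \sim\ }E(A),
\]
the two equivalences coming from \eqref{eq:operations} and Definition~\ref{def:nil}. These are maps under $A$, where $a\in A$ is sent to $\eta(a)$, $\pr_a$, $\XX(\pr_a)$, and $\ev(a)$ respectively.

Substitute $K_\bullet$ for $A$ and realize. Together with the assembly maps and Lemma~\ref{lem:realization}, this gives a morphism in the homotopy category
\[
T(K)\xleftarrow{\ \sim\ }|T(K_\bullet)|\longrightarrow|E(K_\bullet)|\longrightarrow E(K)
\]
whose composite with $\eta$ is $\ev$. Finally, $f$ is the composite of $\ev$ with the map $E(K)\to X$ which evaluates at $f$.
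\end{proof}

\section{Degree maps and stably trivial classes}
\label{sec:degree}

From now on we work in the homotopy category. Let $k,q\geq1$. A class $\alpha\in\pi_q(S^k)$ is \emph{stably trivial} if one of its iterated suspensions is zero.

\begin{lemma}\label{lem:weights}
Let $p>n$ be a prime and let $\alpha\in\pi_q(S^k)$ be stably trivial. Then $\eta\circ\alpha$ vanishes in $\pi_q(T(S^k))_{(p)}$.
\end{lemma}

\begin{proof}
Write $S=S^1\wedge S^k$ and let $a_j\in\pi_{q+1}(P_jS)_{(p)}$ be the image of $\Sigma\alpha$. The class $\eta\circ\alpha$ is adjoint to $a_n$, so we must show that $a_n=0$.

Choose a primitive root $d$ modulo $p$, let $[d]\colon S^1\to S^1$ have degree $d$, and put $\psi=[d]\wedge 1\colon S\to S$. We have
\[
\psi\circ\Sigma\alpha=[d]\wedge\alpha=\Sigma\alpha\circ([d]\wedge1)=d\cdot\Sigma\alpha,
\]
so that $\psi_*a_j=d\,a_j$ for every $j$ by naturality.

Next let $j\leq n$. The map $\psi^{\wedge j}$ is a self-map of a sphere of degree $d^j$, so it acts on $\pi_*(\partial_j\wedge S^{\wedge j})$ as multiplication by $d^j$. Since $p$ does not divide the order of $\Sigma_j$, the $p$-local homotopy orbit spectral sequence is concentrated on the coinvariants, and the natural map
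\[
\pi_{q+1}(\partial_j\wedge S^{\wedge j})_{(p)}\longrightarrow\pi_{q+1}(D_jS)_{(p)}
\]
is onto. Hence $\psi$ acts on $\pi_{q+1}(D_jS)_{(p)}$ as multiplication by $d^j$ too.

Now $a_1=0$ because $\alpha$ is stably trivial. Suppose that $2\leq j\leq n$ and $a_{j-1}=0$. By \eqref{eq:layers} the class $a_j$ comes from $\pi_{q+1}(D_jS)_{(p)}$, and therefore
\[
d^j a_j=\psi_*a_j=d\,a_j.
\]
As $0<j-1<p-1$, the integer $d^j-d$ is prime to $p$. Thus $a_j=0$, and we conclude by induction.
\end{proof}

For odd $k$ the lemma could also be deduced from the computation by Arone and Mahowald of the layers of odd spheres, \cite{AM}. The argument above needs no such computation.

\begin{theorem}\label{thm:kill}
Let $X$ be a homotopy nilpotent group of class $\leq n$ and let $p>n$ be a prime. If $\alpha\in\pi_q(S^k)$ is stably trivial, then $f\circ\alpha$ vanishes in $\pi_q(X)_{(p)}$ for every map $f\colon S^k\to X$.
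\end{theorem}

\begin{proof}
The map $f$ factors through $\eta$ by Proposition~\ref{prop:extension}. Apply Lemma~\ref{lem:weights}.
\end{proof}

\section{Homotopy nilpotency of finite loop spaces}
\label{sec:torus}

We first recall three classical facts. The first one provides stably trivial classes. It is the case of the stem $(k+1)(p-1)-2$ in the computation of the first $p$-primary homotopy groups of odd spheres.

\begin{theorem}[Toda, {\cite[Theorem~13.4]{Toda}}]\label{thm:toda}
Let $k\geq3$ be odd, let $p>k$ be a prime, and put $q=(k+1)p-3$. Then
\[
\pi_q(S^k)_{(p)}\cong\Z/p\qquad\text{and}\qquad\pi_{q+2}(S^{k+2})_{(p)}=0.
\]
In particular $\pi_q(S^k)$ contains a stably trivial element of order $p$.
\end{theorem}

The other two concern \emph{finite} $H$-spaces, meaning those whose total integral cohomology is a finitely generated abelian group. Their total integral homology is then finitely generated as well, by \cite[Proposition~3F.12]{Hatcher} and the universal coefficient theorem. We use the fact that a map of connected simple spaces is an isomorphism on $p$-local homotopy groups if and only if it is one on $p$-local homology, and likewise rationally, \cite[Chapter~II]{HMR}.

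\begin{lemma}[Serre, \cite{Serre}]\label{lem:serre}
Let $X$ be a connected finite $H$-space. There are odd integers $k_1,\dots,k_r$ and a map $S^{k_1}\times\dots\times S^{k_r}\to X$ which is an isomorphism on $p$-local homotopy groups for all sufficiently large primes $p$.
\end{lemma}

\begin{proof}
By Hopf's theorem $H^*(X;\Q)$ is an exterior algebra on classes of odd degrees $k_1,\dots,k_r$. These classes define a rational equivalence $X\to\prod K(\Q,k_i)$. Choose maps $S^{k_i}\to X$ representing a basis of $\pi_*(X)\otimes\Q$ and multiply them in $X$. The resulting map $\prod S^{k_i}\to X$ is an isomorphism on rational homotopy, hence on rational homology. The total reduced homology of its cofiber is finitely generated and torsion, so it is finite. Any prime not dividing its order has the required property.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $X$ be a connected finite $H$-space with $\pi_k(X)\otimes\Q=0$ for all $k\geq2$. Then $X$ is homotopy equivalent to a torus.
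\end{lemma}

\begin{proof}
Write $\pi_1(X)=H_1(X;\Z)\cong\Z^r\oplus C$ with $C$ finite. Let $Y$ be the homotopy fiber of the map $X\to(S^1)^r$ which induces the projection onto $\Z^r$. Multiplying $r$ loops which form a basis of $\Z^r$ with the map $Y\to X$, we obtain a map $(S^1)^r\times Y\to X$ which is an isomorphism on homotopy groups. Thus $Y$ is a retract of $X$, and so is a connected finite $H$-space. Its homotopy groups are torsion, so it is rationally acyclic and its Euler characteristic is~$1$.

Let $\ell$ be any prime. Borel's structure theorem, \cite[Th\'eor\`eme~6.1]{Borel}, shows that the finite dimensional Hopf algebra $H^*(Y;\F_\ell)$ is a tensor product of algebras $\F_\ell[x]/(x^h)$, where $h\geq2$, and $h$ is even if $x$ has odd degree. Such a factor has Euler characteristic $h$ or $0$, according to whether the degree of $x$ is even or odd. The product of these numbers is $1$, so there are no factors. Hence $Y$ is acyclic at every prime, and therefore integrally. Being simple, it is contractible.
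\end{proof}

We can now prove the Torus Theorem.

\begin{theorem}[Costoya--Scherer--Viruel]\label{thm:torus}
A connected finite loop space $(X,BX)$ with $\nil X<\infty$ is homotopy equivalent to a torus.
\end{theorem}

\begin{proof}
Let $\nil X\leq n$ and consider the map $\prod S^{k_i}\to X$ of Lemma~\ref{lem:serre}. Choose a prime $p$, larger than $n$ and than every $k_i$, at which it is an isomorphism on homotopy groups. Each restriction $f_i\colon S^{k_i}\to X$ is then injective on $p$-local homotopy groups.

If some $k_i$ were at least $3$, Theorem~\ref{thm:toda} would give a stably trivial class $\alpha\in\pi_q(S^{k_i})$ of order $p$. Then $f_i\circ\alpha$ would be non-zero in $\pi_q(X)_{(p)}$, contradicting Theorem~\ref{thm:kill}. So every $k_i$ equals $1$. It follows that $\pi_k(X)\otimes\Q=0$ for $k\geq2$, and Lemma~\ref{lem:borel} concludes the proof.
\end{proof}

\begin{remark}
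The freedom to choose a large prime is essential in this proof. Costoya, Scherer, and Viruel also characterize the homotopy nilpotent $p$-compact and $p$-Noetherian groups, \cite[Section~3]{CSV}. There the prime is fixed in advance, and we do not claim a new proof of those results.
\end{remark}

We end with the $3$-sphere, where the class supplied by Theorem~\ref{thm:toda} can be seen by hand.

\begin{example}
Let $p$ be an odd prime and let $\alpha_1\in\pi_{2p}(S^3)$ be a class of order $p$. It is detected by the Steenrod operation $\mathcal P^1$. The composite $\alpha=\alpha_1\circ\Sigma^{2p-3}\alpha_1$ is annihilated by $p$. Stably it is the square of a class of odd degree, so it is also annihilated by $2$, and hence $\alpha$ is stably trivial.

If $\alpha$ were zero, there would be a complex $S^3\cup e^{2p+1}\cup e^{4p-1}$ in which $\mathcal P^1\mathcal P^1=2\mathcal P^2$ acts non-trivially on a class of degree $3$, contrary to instability. So $\alpha$ has order $p$. Theorem~\ref{thm:kill}, applied to the identity map, shows that $\nil{S^3}\geq p$. Since $p$ is an arbitrary odd prime, $\nil{S^3}=\infty$.
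\end{example}

\end{document}
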